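# A short proof that rational Misiurewicz maps are limits of hyperbolic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aspenberg proved that a rational Misiurewicz map which is not a flexible Lattès map can be approximated by hyperbolic maps, and that these can be chosen with all critical points periodic when the Julia set is the sphere. We give a short proof that covers all cases at once. The required transversality is proved from scratch. One application of Hurwitz's theorem then closes all critical orbits simultaneously.

## 1. Introduction

Let $\mathrm{Rat}_d$ be the space of rational maps of degree $d\ge2$, with the topology of uniform convergence on $\hat{\mathbb C}$. A map is *hyperbolic* if every critical orbit converges to an attracting cycle. A non-hyperbolic map $f$ is *Misiurewicz* if it has no parabolic cycle and, for every critical point $c$ in the Julia set $J=J(f)$, the set $\omega(c)$ contains no critical point. Critical points may be multiple, may have infinite orbits, and may land on one another.

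The map $f$ is a *flexible Lattès map* if $f(\Theta(w))=\Theta(aw+b)$ for some elliptic function $\Theta$ of order two, some $a\in\mathbb Z$ and some $b\in\mathbb C$.

**Theorem.** *Let $f\in\mathrm{Rat}_d$ be Misiurewicz and not a flexible Lattès map. Then there are hyperbolic maps $g_k\to f$ such that each critical point $c\in J(f)$ is a limit of periodic critical points of the $g_k$ with the same multiplicity as $c$. In particular, if $J(f)=\hat{\mathbb C}$, then for large $k$ all critical points of $g_k$ lie in superattracting cycles.*

This contains the main theorem of Aspenberg [1].

### Earlier proofs

For $J=\hat{\mathbb C}$, the proof in [1] uses van Strien's transversality theorem [17], resolution of singularities, distortion estimates in parameter space and an induction over the critical points. The case $J\ne\hat{\mathbb C}$ is treated in a separate paper [2].

The simplest later route that I know of goes through bifurcation currents. Extending work of Buff and Epstein [5], Gauthier [9] proved a weak transversality theorem by quasiconformal methods. He deduced that these Misiurewicz maps lie in the support of a higher bifurcation current. Astorg, Gauthier, Mihalache and Vigny [4] greatly simplified that deduction. Equidistribution results such as those of Dujardin and Favre [8] then produce nearby maps with periodic critical points. Buff and Gauthier [6] showed by a separate argument that flexible Lattès maps are also limits of hyperbolic maps.

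Transversality can also be obtained from Thurston's contraction principle for quadratic differentials [7], a method developed by Tsujii, Epstein, Levin and Makienko. Levin [11] treats summable critical points (see also Astorg [3]). Levin, Shen and van Strien [12] treat critical relations.

### What is new

The contribution is the proof, which is simpler in two ways.

1. **Closing the orbits (§5).** Periodicity of all the critical points in $J$ is expressed as a small perturbation of one fixed system of equations with an isolated solution. This replaces the distortion estimates, the induction and the case distinction of [1, 2]. It also replaces the currents and equidistribution of the later route.

2. **Transversality (§§3–4).** We keep critical multiplicities fixed, as in [11, 12], so there are no singularities to resolve. The strategy is Levin's: a linear relation produces an invariant Cauchy transform. Here the computation reduces to one telescoping identity, which handles infinite orbits, multiple critical points and critical relations together. No transversality or rigidity theorem is quoted.

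### Background

Besides textbook analysis, we use three standard facts. The first is also the starting point of the earlier proofs.

**(A)** *Suppose $f$ has no parabolic cycle and no recurrent critical point in $J$. Then the Fatou set is a union of attracting basins. If $\Lambda\subset J$ is compact, contains no critical point and satisfies $f(\Lambda)\subset\Lambda$, then the spherical derivative of $f^n$ grows exponentially, uniformly on $\Lambda$.* This is Mañé's theorem [13, 16], together with Sullivan's description of the Fatou set [15, §16].

**(B)** *The backward orbit of any point of $J$ is dense in $J$. If $J$ contains a nonempty open set $V$, then $J=\hat{\mathbb C}=f^n(V)$ for some $n$* [15, §§4, 14].

**(C)** (Hurwitz) *Let holomorphic maps $H_k:\Omega\to\mathbb C^s$, with $\Omega\subset\mathbb C^s$ open, converge uniformly to $H$. If $p$ is an isolated zero of $H$, then for large $k$ there are zeros $p_k$ of $H_k$ with $p_k\to p$.* This holds because an isolated zero of a holomorphic map has positive local degree [10, Ch. 5, §2].

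From now on $f$ is as in the Theorem. We write $f^n$ for iterates and $f^{(n)}$ for derivatives.

## 2. Following the critical orbits

Let $C$ be the set of critical points in $J$. It is nonempty by (A), since $f$ is not hyperbolic. Put
$$K=\overline{\bigcup_{n\ge0}f^n(C)}\subset J .$$
By the Misiurewicz condition, the points of $C$ are isolated in $K$, and $\Lambda=f^N(K)$ contains no critical point for some $N\ge1$. The set $K\setminus\Lambda$ is finite, and (A) applies to $\Lambda$.

Since $K\neq\hat{\mathbb C}$, we may conjugate $f$ so that $K\subset\mathbb C$ and $f(\infty)\ne\infty$.

### Inverse branches along $\Lambda$

We recall the usual construction of the motion of an expanding set. For $z\in\Lambda$ put $r(z)=\sum_{n\ge0}|(f^n)'(z)|^{-1}$. Then $1\le r\le R$ for some constant $R$, and
$$\frac1{|f'(z)|}=\frac{r(z)-1}{r(f(z))}.$$
Let $D_z$ be the disc $\mathbb D(z,\delta r(z))$. For $g$ near $f$, let $\phi_{g,z}$ be the local inverse of $g$ which depends holomorphically on $g$ and sends $f(z)$ to $z$ when $g=f$.

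By compactness of $\Lambda$, we can choose $\delta>0$ and then a neighbourhood $\mathcal U$ of $f$ so that, for all $g\in\mathcal U$ and $z\in\Lambda$, the branch $\phi_{g,z}$ is defined on $D_{f(z)}$ and satisfies
$$|\phi_{g,z}'|\le\frac{r(z)-1/2}{r(f(z))},\qquad |\phi_{g,z}(f(z))-z|<\frac\delta2 .$$
Hence $\phi_{g,z}(D_{f(z)})\subset D_z$. The inverse branches of $g^n$
$$\phi^n_{g,z}=\phi_{g,z}\circ\dots\circ\phi_{g,f^{n-1}(z)}:D_{f^n(z)}\to D_z$$
have nested images. Their derivatives are bounded by $R\kappa^n$, where $\kappa=1-1/(2R)$. So the images shrink to a point $h_g(z)$:
$$|\phi^n_{g,z}(w)-h_g(z)|\le 2\delta R^2\kappa^n\qquad(g\in\mathcal U,\ w\in D_{f^n(z)}).\tag{1}$$
The point $h_g(z)$ is holomorphic in $g$ and uniformly bounded. It satisfies $h_f(z)=z$ and $g(h_g(z))=h_g(f(z))$.

**Lemma 1.** *$K$ has zero area.*

*Proof.* The iterates of $f$ are bounded on $K$, and $K\subset J$. So $K$ has empty interior by Montel's theorem. The area of $\mathbb D(y,\delta/2)\setminus K$ therefore has a positive lower bound for $y\in\Lambda$.

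Let $z\in\Lambda$. The map $\phi^n_{f,z}$ is univalent on $\mathbb D(f^n(z),\delta)$ and sends the centre to $z$. It sends points outside $K$ to points outside $K$. By Koebe's distortion theorem, $\mathbb C\setminus K$ fills a definite proportion of arbitrarily small discs about $z$. Thus $K$ has no Lebesgue density point in $\Lambda$, and $K\setminus\Lambda$ is finite. ∎

### The rest of $K$

For $c\in C$, let $m_c$ be its multiplicity, that is, the order of vanishing of $f'$ at $c$. Then $c$ is a simple zero of $f^{(m_c)}$. Let $h_g(c)$ be the nearby zero of $g^{(m_c)}$.

The finitely many remaining points of $K$ are not critical. We define $h_g$ on them by pulling back from $\Lambda\cup C$ with local inverses of $g$. After shrinking $\mathcal U$, every $h_g(z)$ with $z\in K$ is holomorphic in $g$. We have $h_f=\mathrm{id}$, and
$$g(h_g(z))=h_g(f(z))\quad(z\in K\setminus C),\qquad g^{(m_c)}(h_g(c))=0\quad(c\in C).\tag{2}$$
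The failure of $h_g$ to be a conjugacy at $c\in C$ is measured by
$$\chi_c(g)=g(h_g(c))-h_g(f(c)).$$

### Keeping the multiplicities

Let
$$M=\{g\in\mathcal U:\ g^{(i)}(h_g(c))=0\ \text{ for } c\in C,\ 1\le i<m_c\}.$$
For $g\in M$ near $f$, the point $h_g(c)$ is critical of multiplicity $m_c$. It is therefore the only critical point of $g$ near $c$.

Write $f=A/B$ in lowest terms. Then $\deg B=d$, and $B$ has no zero on $K$. The tangent space of $\mathrm{Rat}_d$ at $f$, consisting of the functions $u=\partial_tf_t|_{t=0}$, is
$$T=\{P/B^2:\ P\text{ a polynomial},\ \deg P\le2d\}.$$
For $0\le i<m_c$, the differential of $g\mapsto g^{(i)}(h_g(c))$ at $f$ is $u\mapsto u^{(i)}(c)$, because $f^{(i+1)}(c)=0$. There are $\sum m_c\le 2d-2$ such linear forms, and they are independent by Hermite interpolation (compare [12, §2]). So $M$ is a manifold near $f$, with tangent space
$$T_0=\{u\in T:\ u^{(i)}(c)=0\ \text{ for } c\in C,\ 1\le i<m_c\}.$$
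Moreover,
$$\text{the forms } u\mapsto u(c),\ c\in C,\ \text{are linearly independent on } T_0.\tag{3}$$

## 3. Invariant Cauchy transforms

This is the only place where flexible Lattès maps have to be excluded.

**Lemma 2.** *Let $\mu$ be a finite complex measure carried by a countable subset of $K$, and let*
$$q(\zeta)=\int\frac{d\mu(z)}{\zeta-z}.$$
*Suppose that $q(\zeta)=O(\zeta^{-4})$ at infinity and that*
$$q(\zeta)=\sum_{f(w)=\zeta}\frac{q(w)}{f'(w)^2}\quad\text{for almost every }\zeta.\tag{4}$$
*Then $\mu=0$.*

*Proof.* The function $q$ is holomorphic off $K$. It is integrable on $\mathbb C$, by Fubini's theorem and the decay at infinity. Suppose $\mu\ne0$.

*Step 1: the argument of $q$ detects atoms.* For $p\in\mathbb C$, as $t\downarrow0$,
$$t\,q(p+tz)=\sum_s\frac{\mu\{s\}}{z-(s-p)/t}\ \longrightarrow\ \frac{\mu\{p\}}z\quad\text{in }L^1(\mathbb D(0,1)).$$
This is dominated convergence: the $L^1$ norm of $1/(z-y)$ on the unit disc is bounded in $y$ and tends to $0$ as $y\to\infty$. Since $1/z$ takes every argument, we obtain:

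$(*)$ If $\operatorname{Re}(\beta q)\ge0$ almost everywhere near $p$ for some $\beta\ne0$, then $\mu\{p\}=0$.

In particular, $q$ does not vanish almost everywhere. By Lemma 1, there is a disc $V\subset\mathbb C\setminus K$ on which $q$ has no zero.

*Step 2: there is no cancellation.* Iterating (4) gives, almost everywhere,
$$q(\zeta)=\sum_{f^n(w)=\zeta}\frac{q(w)}{(f^n)'(w)^2},\qquad\text{hence}\qquad |q(\zeta)|\le\sum_{f^n(w)=\zeta}\frac{|q(w)|}{|(f^n)'(w)|^2}.$$
By change of variables, the two sides of the inequality have the same integral. So equality holds almost everywhere. This has two consequences:

- (a) The finite measure with density $|q|$ is $f$-invariant.
- (b) For almost every $\zeta$, the number $q(\zeta)$ is a positive multiple of each nonzero term $q(w)/(f^n)'(w)^2$.

*Step 3: $q$ is rational.* By (a) and Poincaré recurrence, almost every point of $V$ is recurrent. By (A), the only recurrent points of the Fatou set are attracting periodic points. Hence $V\subset J$. By (B), $J=\hat{\mathbb C}=f^n(V)$ for some $n$.

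We now transport information from $V$ to the whole sphere, as is done for line fields in [14, §3.5]. If $p\in\mathbb C$ is not a critical value of $f^n$, then some inverse branch $\psi$ of $f^n$ maps a neighbourhood of $p$ into $V$. By (b), almost everywhere near $p$ the function $q$ has the same argument as $(q\circ\psi)(\psi')^2$. The latter function is continuous and nonzero at $p$, so $\mu\{p\}=0$ by $(*)$. Thus $\mu$ has finitely many atoms, and $q$ is a nonzero rational function with simple poles.

*Step 4: $f$ is a flexible Lattès map.* This step is classical; see [7]. By (b), the rational function $(q\circ f)(f')^2/q$ is positive almost everywhere. It is therefore a constant $a^2$, with $a>0$. In other words, the quadratic differential $Q=q(z)\,dz^2$ satisfies $f^*Q=a^2Q$.

It follows that every preimage of a zero of $Q$ is a zero of $Q$. Backward orbits are dense in $J=\hat{\mathbb C}$, so $Q$ has no zero on the sphere. It has no pole at infinity, by the decay of $q$. Hence $q=1/P$, where $P$ is a quartic polynomial with simple roots.

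Let $\Theta$ be an elliptic function of order two with $(\Theta')^2=P(\Theta)$, so that $\Theta^*Q=dw^2$. Near a generic point we can write $f\circ\Theta=\Theta\circ F$, and then $(F')^2=a^2$. So
$$f(\Theta(w))=\Theta(\pm aw+b)$$
holds locally, and hence on all of $\mathbb C$. This identity shows that the period lattice $\Gamma$ of $\Theta$ satisfies $a\Gamma\subset\Gamma$. As $a$ is real, applying this to a primitive vector of $\Gamma$ gives $a\in\mathbb Z$. So $f$ is a flexible Lattès map, a contradiction. ∎

## 4. Transversality

**Proposition 3.** *The differentials $d\chi_c$ at $f$, for $c\in C$, are linearly independent on $T_0$.*

*Proof.* *Step 1: a telescoping identity.* For $c\in C$ put $v=f(c)$ and
$$\mu_c=\sum_{n\ge0}\frac{\delta_{f^n(v)}}{(f^n)'(v)},$$
where $\delta_z$ is the unit mass at $z$. If the orbit of $v$ meets $C$, the sum ends with the first term for which $f^n(v)\in C$. Otherwise it is an infinite sum, which converges absolutely by (A).

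For a bounded function $\alpha$ on $K$, define
$$L\alpha=\alpha-\frac{\alpha\circ f}{f'}\ \text{ on }K\setminus C,\qquad L\alpha=\alpha\ \text{ on }C.$$
Whether the sum defining $\mu_c$ is finite or infinite, the integral of $L\alpha$ telescopes:
$$\int L\alpha\,d\mu_c=\alpha(f(c)).\tag{5}$$

*Step 2: the differential of $\chi_c$.* For $u\in T_0$, define $\tau_u$ on $K$ by
$$\tau_u=\frac u{f'}\ \text{ on }K\setminus C,\qquad \tau_u(c)=\frac{u^{(m_c)}(c)}{f^{(m_c+1)}(c)}\ \text{ for }c\in C.$$
Let $\dot h(z)$ be the derivative of $g\mapsto h_g(z)$ at $f$ in the direction $u$. It is bounded on $K$ by Cauchy's estimate. Differentiating (2) gives $L\dot h=-\tau_u$. Since $f'(c)=0$, identity (5) yields
$$d\chi_c(u)=u(c)-\dot h(f(c))=u(c)+\int\tau_u\,d\mu_c.\tag{6}$$

Now suppose that $u\in T$ has the form
$$u=\eta\circ f-f'\theta,$$
where $\eta$ and $\theta$ are rational functions without poles on $K$. Near $c\in C$, with $m=m_c$,
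$$u(z)=\eta(f(c))-\frac{f^{(m+1)}(c)}{m!}\,\theta(c)\,(z-c)^m+O\big((z-c)^{m+1}\big).$$
So $u\in T_0$, $u(c)=\eta(f(c))$ and $\tau_u(c)=-\theta(c)$. It follows that $\tau_u=\eta-\theta-L\eta$ on all of $K$. By (5) and (6),
$$d\chi_c(\eta\circ f-f'\theta)=\int(\eta-\theta)\,d\mu_c.\tag{7}$$

*Step 3: independence.* Suppose $\sum_c\lambda_c\,d\chi_c=0$ on $T_0$. Put $\mu=\sum_c\lambda_c\mu_c$, and define $q$ as in Lemma 2. By (7),
$$\int\eta\,d\mu=\int\theta\,d\mu\qquad\text{whenever } \eta\circ f-f'\theta\in T.\tag{8}$$
We apply (8) twice.

First take $\eta=0$ and $\theta=1,z,z^2$. Then $f'\theta\in T$, because $B^2f'=A'B-AB'$ has degree at most $2d-2$. So the first three moments of $\mu$ vanish, which means that $q(\zeta)=O(\zeta^{-4})$.

Next let $\zeta\in\mathbb C\setminus K$ be neither a critical value nor $f(\infty)$. Its preimages are finite, non-critical and outside $K$. Take
$$\eta(z)=\frac1{\zeta-z},\qquad\theta(z)=\sum_{f(w)=\zeta}\frac1{f'(w)^2\,(w-z)}.$$
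At each preimage $w$, both $\eta\circ f$ and $f'\theta$ have a simple pole with residue $-1/f'(w)$. These poles cancel in $u=\eta\circ f-f'\theta$, so $B^2u$ is a polynomial. Since $u$ is bounded at infinity, $u\in T$. Now (8) is exactly equation (4) at $\zeta$. By Lemma 1, this covers almost every $\zeta$.

Lemma 2 gives $\mu=0$. By (6), $\sum_c\lambda_cu(c)=0$ for all $u\in T_0$. By (3), every $\lambda_c$ is zero. ∎

## 5. Closing the critical orbits

By Proposition 3, there is a submanifold $\Sigma\subset M$ through $f$, of dimension $\#C$, on which the functions $\chi_c$ are coordinates centred at $f$.

**Lemma 4.** *The map $f$ is an isolated solution in $\Sigma$ of the system*
$$g^N(h_g(c))=h_g(f^N(c)),\qquad c\in C.\tag{9}$$

*Proof.* Let $g\in\Sigma\setminus\{f\}$ be close to $f$. Then $\chi_c(g)\ne0$ for some $c$. No point of $C$ is periodic, so we can choose this $c$ such that $\chi_{c'}(g)=0$ for every critical point $c'$ among the points $z_n=f^n(c)$, $n\ge1$. Then $g(h_g(z_n))=h_g(z_{n+1})$ for all $n\ge1$.

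Since $g\in M$, the iterate $g^{N-1}$ sends $h_g(z_1)$ to $h_g(z_N)$ with the same local degree as that of $f^{N-1}$ at $z_1$. By Rouché's theorem, $h_g(z_1)$ is therefore the only solution of $g^{N-1}(y)=h_g(z_N)$ in a fixed small disc about $z_1$. The point $g(h_g(c))$ lies in that disc. It differs from $h_g(z_1)$ because $\chi_c(g)\neq0$. So (9) fails for $c$. ∎

*Proof of the Theorem.* For each $c\in C$, choose a point $y_c\in\omega(c)$ and times $n_{c,k}\to\infty$ with
$$|f^{N+n_{c,k}}(c)-y_c|<\delta/2 .$$
The branches $\phi^{n_{c,k}}_{g,f^N(c)}$ are then all defined on the fixed disc $W_c=\mathbb D(y_c,\delta/2)$. By (B), there are $w_c^0\in W_c$ and $j_c\ge0$ with $f^{j_c}(w_c^0)=c$.

Consider the following $2\#C$ equations for $(g,w)\in\Sigma\times\prod_cW_c$ near $(f,w^0)$:
$$g^N(h_g(c))=\phi^{n_{c,k}}_{g,f^N(c)}(w_c),\qquad g^{j_c}(w_c)=h_g(c)\qquad(c\in C).\tag{10}$$
The space of unknowns also has dimension $2\#C$. By (1), as $k\to\infty$ this system converges uniformly to
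$$g^N(h_g(c))=h_g(f^N(c)),\qquad g^{j_c}(w_c)=h_g(c)\qquad(c\in C).$$
The point $(f,w^0)$ is an isolated solution of the limit system. Indeed, near this point the first group of equations forces $g=f$, by Lemma 4. The second group then confines each $w_c$ to the finite set $f^{-j_c}(c)$.

By (C), for large $k$ the system (10) has solutions $(g_k,w^k)\to(f,w^0)$. Under iteration of $g=g_k$, the critical point $h_g(c)$ reaches $w_c^k$ after $N+n_{c,k}$ steps. It returns to itself after $j_c$ further steps. So for every $c\in C$, the only critical point of $g_k$ near $c$ is periodic, and it has multiplicity $m_c$.

All other critical points of $g_k$ are close to critical points of $f$ in the Fatou set. By (A), the latter are attracted to attracting cycles. This property is open in the pair (map, point), so $g_k$ is hyperbolic for large $k$. If $J(f)=\hat{\mathbb C}$, there are no other critical points, and every critical point of $g_k$ lies in a superattracting cycle. ∎

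## References

1. M. Aspenberg, *Perturbations of rational Misiurewicz maps*, arXiv preprint, April 2008.
2. M. Aspenberg, *Rational Misiurewicz maps for which the Julia set is not the whole sphere*, Fund. Math. 206 (2009); arXiv:0906.4935.
3. M. Astorg, *Summability condition and rigidity for finite type maps*, arXiv:1602.05172.
4. M. Astorg, T. Gauthier, N. Mihalache and G. Vigny, *Collet, Eckmann and the bifurcation measure*, Invent. Math. 217 (2019); arXiv:1705.06114.
5. X. Buff and A. Epstein, *Bifurcation measure and postcritically finite rational maps*, in Complex Dynamics, A K Peters, 2009, 491–512.
6. X. Buff and T. Gauthier, *Perturbations of flexible Lattès maps*, Bull. Soc. Math. France 141 (2013); arXiv:1111.5451.
7. A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993), 263–297.
8. R. Dujardin and C. Favre, *Distribution of rational maps with a preperiodic critical point*, Amer. J. Math. 130 (2008); arXiv:math/0601612.
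9. T. Gauthier, *Strong bifurcation loci of full Hausdorff dimension*, Ann. Sci. Éc. Norm. Supér. 45 (2012); arXiv:1103.2656.
10. P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
11. G. Levin, *Perturbations of weakly expanding critical orbits*, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014, 163–196; arXiv:1111.6270.
12. G. Levin, W. Shen and S. van Strien, *Transversality for critical relations of families of rational maps: an elementary proof*, in New Trends in One-Dimensional Dynamics, Springer, 2019, 201–220; arXiv:1702.02582.
13. R. Mañé, *On a theorem of Fatou*, Bol. Soc. Brasil. Mat. 24 (1993), 1–11.
14. C. McMullen, *Complex Dynamics and Renormalization*, Princeton Univ. Press, 1994.
15. J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton Univ. Press, 2006.
16. M. Shishikura and Tan Lei, *An alternative proof of Mañé's theorem on non-expanding Julia sets*, in The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 265–279.
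17. S. van Strien, *Misiurewicz maps unfold generically (even if they are critically non-finite)*, Fund. Math. 163 (2000), 39–54.
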